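# A Short Proof of Babbling under Diminishing Sensitivity Over News

Claude

*Autonomous unpublished manuscript*

**Abstract.** An informed sender talks for several periods to a receiver who feels gains and losses whenever his belief changes, and she wants him to feel as well as possible. Duraj and He showed that with diminishing sensitivity and no loss aversion, every equilibrium yields the babbling payoff. I prove this by comparing two sequences of messages, one along which the belief never falls and one along which it never rises. The proof needs no classification of posteriors, no backward induction, and no incentive constraint in the good state. It shows that the belief cannot move at all before the final period. It also gives the exact condition, independent of the horizon, under which this conclusion survives loss aversion.

## 1 Introduction

Reassurance is hard to believe when it comes from someone who would offer it anyway. Here is an example.

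Ben's novel is up for a prize that will be announced in a month, and his friend Clara has seen the verdict. Ben enjoys each rise in his hopes and suffers from each fall, but a change twice as large affects him less than twice as much. Suppose he has lost. Clara can lower his hopes, or she can raise them and leave the bad news to the announcement. The second course gives him a pleasure he would otherwise miss, and it only enlarges a disappointment that was coming in any case. Unless Ben is quite loss averse, Clara prefers the second course. So her encouragement tells him nothing.

Duraj and He (2023, 2024) formalize such situations and present two main results.[^1] The first ranks information structures by their skewness, and it follows quickly from sub-additivity. The second, their Proposition 4, is the main theorem on communication and the subject of this paper. It says that without loss aversion, all equilibria of the dynamic cheap-talk game give the babbling payoff, whatever the prior, the horizon, and the finite message set. Their proof uses three lemmas, including a five-case classification of the posteriors in the last round of talk, and then an induction on the horizon.

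I replace that argument with one comparison. If the receiver's belief can ever move, then Bayes' rule supplies a complete sequence of messages along which it only rises, and another along which it only falls. The sender must sometimes use the falling sequence in the bad state. But in that state she strictly prefers the rising one.

Symmetry between gains and losses enters through a single inequality, evaluated at the prior. So the same proof covers receivers with a small amount of loss aversion, for whom Duraj and He also assert uniqueness. The inequality is in fact necessary and sufficient for all equilibria to be uninformative.

Section 2 sets up the model. Section 3 records the skewness ranking, so that both main results are covered. Section 4 treats cheap talk, Section 5 compares the argument with earlier work, and Section 6 concludes. The Appendix contains the proofs, which invoke no result from the literature.

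[^1]: Result numbers and comparisons of proofs refer to the arXiv text of January 2023. I have not checked them against the full text of the 2024 journal version.

## 2 Model

### 2.1 Timing

The model is that of Duraj and He. The periods are $0,1,\dots,T$, with $T\ge2$. The state $\theta$ is either $A$ (good, with consumption utility 1) or $B$ (bad, with consumption utility 0). Write $\pi_t$ for the probability that the agent assigns to $A$ at the end of period $t$. The prior $\pi_0$ lies in $(0,1)$. The state is revealed in period $T$, so $\pi_T=1$ in state $A$ and $\pi_T=0$ in state $B$, whatever the agent believed before.

### 2.2 Utility from News

Information does not affect consumption, so I omit consumption utility. The agent's payoff is then

$$U=\sum_{t=1}^{T}\mu(\pi_t-\pi_{t-1}).$$

The function $\mu:[-1,1]\to\mathbb R$ is continuous, strictly increasing, and twice differentiable away from 0, with $\mu(0)=0$.

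**Definition 1.** The function $\mu$ has *diminishing sensitivity* if $\mu''(x)<0<\mu''(-x)$ for all $x>0$. It is *weakly loss averse* if $\mu(x)\le-\mu(-x)$ for all $x>0$, and *symmetric* if equality always holds.

**Fact 1.** *Suppose $\mu$ has diminishing sensitivity, and let $d_1,\dots,d_k\ge0$ have sum $s\in(0,1]$. Then*

$$\sum_i\mu(d_i)\ge\mu(s)\qquad\text{and}\qquad\sum_i\mu(-d_i)\le\mu(-s).$$

*Both inequalities are strict if at least two of the $d_i$ are positive.*

Indeed, strict concavity on $[0,1]$ and $\mu(0)=0$ give $\mu(d_i)\ge(d_i/s)\mu(s)$, strictly when $0<d_i<s$. Summing over $i$ proves the first inequality. The same reasoning applied to $x\mapsto-\mu(-x)$ proves the second.

## 3 Diminishing Sensitivity and the Skewness Ranking

Suppose first that the agent learns from a fixed information structure. Under *one-shot resolution* his belief moves only once, so he gets $\mu(1-\pi_0)$ in state $A$ and $\mu(-\pi_0)$ in state $B$.

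**Definition 2.** An information structure has *gradual good news, one-shot bad news* if, almost surely, the belief never falls in state $A$ and falls at most once in state $B$. The good news is *strictly* gradual if, in state $A$, the belief rises at least twice with positive probability. Exchanging $A$ with $B$ and rises with falls defines *(strictly) gradual bad news, one-shot good news*.

**Proposition 1** (Duraj and He, Propositions 1 and 2). *Let $\mu$ have diminishing sensitivity.*

1. *If $\mu$ is weakly loss averse, then strictly gradual bad news, one-shot good news is worse than one-shot resolution.*
2. *If $\mu$ is symmetric, then strictly gradual good news, one-shot bad news is better than one-shot resolution.*

*Each comparison holds weakly almost surely, and strictly in expectation.*

Part 2 shows what is at stake in the next section: without loss aversion, the agent would gain from gradual good news if someone could credibly supply it.

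## 4 Diminishing Sensitivity and Uninformative Talk

### 4.1 The Cheap-Talk Game

Now the agent is a receiver. A sender observes $\theta$ and, in each of the periods $1,\dots,T-1$, sends a message from a finite set $M$ with $|M|\ge2$. Her payoff is also $U$.

A *history* is a sequence of at most $T-1$ messages, and a *transcript* is a history of length exactly $T-1$. A strategy $\sigma$ gives the distribution of the next message as a function of the state and the history. A belief system $p$ assigns a probability of $A$ to each history. A history is *on path* if it has positive probability under the prior and $\sigma$.

**Definition 3.** The pair $(\sigma,p)$ is an *equilibrium* if:

- given $p$, the strategy $\sigma$ maximizes the sender's expected continuation payoff in each state after each history;
- $p$ follows Bayes' rule wherever that rule applies;
- a belief of 0 or 1 remains unchanged until the state is revealed in period $T$.

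Let $U_B(h)$ be the payoff from transcript $h$ in state $B$. I use only two properties of an equilibrium.

**(E1)** *If $h$ is on path and is not yet a transcript, then $p(h)$ is an average, with positive weights, of the beliefs at its on-path one-message extensions.*

This is the law of total probability.

**(E2)** *An on-path transcript $h$ with $p(h)<1$ maximizes $U_B$ over all transcripts.*

By Bayes' rule, such a transcript has positive probability in state $B$. The sender's payoff in that state is the average of $U_B$ over the transcripts she sends. Since she can produce any transcript with certainty, each one she sends must be a maximizer.

### 4.2 Uniqueness of the Babbling Outcome

Call an equilibrium *uninformative* if $p(h)=\pi_0$ at every on-path history, and *informative* otherwise. Babbling, in which messages are independent of the state and are ignored, is always an uninformative equilibrium. The next result contains Proposition 4 of Duraj and He, under the same hypotheses.

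**Proposition 2.** *Let $\mu$ be symmetric, with $\mu''(x)<0$ for all $x>0$. For all $M$, $T$, and $\pi_0$, every equilibrium is uninformative. In particular, every equilibrium yields the babbling payoff*

$$\pi_0\,\mu(1-\pi_0)+(1-\pi_0)\,\mu(-\pi_0).$$

The force behind the result is that false hope pays:

$$\mu(z-\pi_0)+\mu(-z)>\mu(-\pi_0)\qquad\text{for every }z\in(\pi_0,1].\tag{FH}$$

This inequality compares two short belief paths, $\pi_0\to z\to0$ and $\pi_0\to0$. A longer horizon can only widen the gap between them, because dividing the rise into steps improves the first path and dividing the fall into steps worsens the second. It is therefore enough to find one rising and one falling transcript, and (E1) provides both. Transcripts along which the belief oscillates never have to be evaluated.

### 4.3 The Exact Role of Loss Aversion

When $\mu$ is not symmetric, (FH) may hold or fail, and it alone determines whether information can be transmitted.

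**Proposition 3.** *Let $\mu$ have diminishing sensitivity and be weakly loss averse. Fix any $M$, $T$, and $\pi_0$. Every equilibrium is uninformative if and only if* (FH) *holds.*

Thus extra rounds or extra messages never make communication possible when it is impossible with one round and two messages. The "only if" direction concerns information rather than payoffs: an equilibrium that reveals the state at once is informative but still yields the babbling payoff.

For a parametric version, let $f$ be the restriction to $[0,1]$ of a news-utility function with diminishing sensitivity. For $\lambda\ge1$ and $x\in[0,1]$, set $\mu_\lambda(x)=f(x)$ and $\mu_\lambda(-x)=-\lambda f(x)$.

**Corollary 1.** *The number*

$$\lambda^*=\inf_{0<d\le1-\pi_0}\ \frac{f(d)}{f(\pi_0+d)-f(\pi_0)}$$

*is strictly greater than 1. For all $M$ and $T$, every equilibrium under $\mu_\lambda$ is uninformative if $1\le\lambda<\lambda^*$, and an informative equilibrium exists if $\lambda>\lambda^*$.*

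For example, take $f(x)=\sqrt x$. The ratio equals $\sqrt{1+\pi_0/d}+\sqrt{\pi_0/d}$, which decreases in $d$, so

$$\lambda^*=\frac{1+\sqrt{\pi_0}}{\sqrt{1-\pi_0}}.$$

At $\pi_0=1/2$ this is $1+\sqrt2\approx2.414$, the value that Duraj and He report for $T=2$ in their Figure 2. The corollary shows that the same threshold applies at every horizon.

## 5 Related Literature

### 5.1 The Proof of Duraj and He

The closest work is the original proof, and I know of no simpler earlier one. It has four steps.

1. Lemma A.1 establishes the false-hope inequality.
2. Lemma A.2 uses first and second derivatives to describe the monotonicity and level sets of the sender's two-period payoffs.
3. Lemma A.3 combines that description with the sender's incentives in the good state to list five possible configurations of last-round posteriors.
4. Two configurations are excluded, the other three are seen to give the same payoffs, and backward induction shortens the horizon.

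The present proof keeps the inequality of step 1 and dispenses with steps 2 to 4. That inequality and its interpretation are theirs, as is the use of Fact 1 in this model. What I add is the selection of two monotone transcripts. The argument uses only on-path beliefs and the sender's initial optimality in the bad state. So Proposition 2 also holds without sequential rationality off path and without the last requirement of Definition 3.

Their informal discussion anticipates that the sender must babble in every round, although their proposition is stated for payoffs and its proof leaves early full revelation open. The 2023 text asserts uniqueness under small loss aversion without a formal statement, and Corollary 1 supplies one. The equilibrium used for necessity in Proposition 3 is either full revelation or the one-step case of their gradual good news construction. My proof of Proposition 1 is a modest shortening of theirs and contains no new idea.

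### 5.2 Other Work on News Utility and Cheap Talk

Diminishing sensitivity comes from Kahneman and Tversky (1979), and utility from changes in beliefs about consumption comes from Kőszegi and Rabin (2009). Cheap talk was introduced by Crawford and Sobel (1982). Properties (E1) and (E2) are standard in its belief-based analysis; see Aumann and Hart (2003) and Lipnowski and Ravid (2020).

It is also a familiar observation that talk is uninformative if the sender always prefers to induce a higher belief. That observation does not apply directly here. The payoff depends on the entire belief path, and even for $T=2$ the bad-state payoff is not monotone in the interim belief. Restricting attention to monotone transcripts makes a similar argument available.

## 6 Conclusion

Any informative equilibrium contains a rising transcript and a falling one, and the sender must be willing to send the falling one in the bad state. Diminishing sensitivity makes this impossible whenever false hope pays at the prior. This proves that the babbling outcome is unique without loss aversion, and it determines how much loss aversion is needed for communication to begin.

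# Appendix

## A Proofs

### A.1 Proof of Proposition 1

(1) In state $B$, all moves are losses and they total $\pi_0$. By Fact 1, $U\le\mu(-\pi_0)$. The inequality is strict when the belief falls at least twice, which has positive probability.

In state $A$, let $d_1,\dots,d_k$ be the sizes of the losses, if any. The single gain has size $1-\pi_0+\sum_i d_i$. Fact 1 and weak loss aversion give

$$U\le\mu(1-\pi_0)+\sum_i\big[\mu(d_i)+\mu(-d_i)\big]\le\mu(1-\pi_0).$$

(2) In state $A$, all moves are gains and they total $1-\pi_0$. By Fact 1, $U\ge\mu(1-\pi_0)$, strictly with positive probability.

In state $B$, let $d_1,\dots,d_k$ be the gains, if any. The single loss has size $\pi_0+\sum_i d_i$. Fact 1 and symmetry give

$$U\ge\mu(-\pi_0)+\sum_i\big[\mu(-d_i)+\mu(d_i)\big]=\mu(-\pi_0).\qquad\blacksquare$$

### A.2 Proof of Proposition 2

By symmetry, $\mu$ has diminishing sensitivity, and (FH) reads $\mu(z-\pi_0)+\mu(\pi_0)>\mu(z)$. This holds by Fact 1.

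Suppose some on-path history carries a belief other than $\pi_0$. Take a shortest one and delete its last message, leaving a history $h$ along which the belief is always $\pi_0$. By (E1), some on-path extension of $h$ by one message strictly raises the belief, and another strictly lowers it. Using (E1) in each remaining round, continue the first to an on-path transcript $h^+$ along which the belief never falls. Likewise, continue the second to an on-path transcript $h^-$ along which it never rises.

Let $z=p(h^+)>\pi_0$. In state $B$, the transcript $h^+$ produces gains totaling $z-\pi_0$ and then a loss of $z$ in period $T$. The transcript $h^-$ produces only losses, totaling $\pi_0$. By Fact 1 and (FH),

$$U_B(h^+)\ \ge\ \mu(z-\pi_0)+\mu(-z)\ >\ \mu(-\pi_0)\ \ge\ U_B(h^-).$$

But $p(h^-)<\pi_0<1$, so $h^-$ maximizes $U_B$ by (E2). This is a contradiction.

The belief therefore stays at $\pi_0$ through period $T-1$, and the payoff is $\mu(1-\pi_0)$ in state $A$ and $\mu(-\pi_0)$ in state $B$. $\blacksquare$

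### A.3 Proof of Proposition 3

After its first paragraph, the proof of Proposition 2 uses no property of $\mu$ other than Fact 1 and (FH). This proves sufficiency.

For necessity, let $g(z)=\mu(z-\pi_0)+\mu(-z)-\mu(-\pi_0)$, and suppose $g\le0$ somewhere in $(\pi_0,1]$. If $g(1)\le0$, set $z=1$. Otherwise, use continuity to choose $z\in(\pi_0,1)$ with $g(z)=0$.

Fix distinct messages $a,b\in M$. In period 1, the sender sends $a$ in state $A$. In state $B$, she sends $a$ with probability

$$q=\frac{\pi_0(1-z)}{(1-\pi_0)z}\in[0,1)$$

and sends $b$ otherwise. In later periods she always sends $a$. The receiver's belief is $z$ at each history that begins with $a$, and 0 at every other nonempty history.

These beliefs follow Bayes' rule, since $\pi_0/(\pi_0+(1-\pi_0)q)=z$. They are constant from period 1 through period $T-1$. Hence the last requirement of Definition 3 holds, and only the first message affects payoffs.

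In state $B$, the advantage of $a$ over any other first message is $g(z)$. If $z<1$, this is zero. If $z=1$, it is nonpositive and $q=0$. The sender's behavior is optimal in both cases.

In state $A$, Fact 1 and weak loss aversion show that $a$ yields

$$\mu(z-\pi_0)+\mu(1-z)\ \ge\ \mu(1-\pi_0)\ \ge\ \mu(1)-\mu(\pi_0)\ \ge\ \mu(1)+\mu(-\pi_0).$$

The last expression is the payoff from any other first message. So this is an equilibrium, and it is informative because $z>\pi_0$. $\blacksquare$

### A.4 Proof of Corollary 1

Let $R(d)$ be the ratio in the definition of $\lambda^*$. Under $\mu_\lambda$, condition (FH) says that $\lambda<R(d)$ for all $d\in(0,1-\pi_0]$. The claims about equilibria thus follow from Proposition 3.

It remains to show that $\lambda^*>1$. The function $R$ is continuous, and $R>1$ by Fact 1. For $d\le\pi_0/2$ in its domain, concavity gives

$$\frac{f(d)}{d}\ge\frac{f(\pi_0/2)}{\pi_0/2}\qquad\text{and}\qquad\frac{f(\pi_0+d)-f(\pi_0)}{d}\le\frac{f(\pi_0)}{\pi_0}.$$

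So $R(d)\ge2f(\pi_0/2)/f(\pi_0)>1$ for these $d$. Any remaining values of $d$ lie in the compact interval $[\pi_0/2,\,1-\pi_0]$, on which $R$ attains a minimum greater than 1. $\blacksquare$
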